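\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\mc}{\mathcal}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inn}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for the semilinear hinged plate]{A short proof of unique continuation, stabilization and control for the semilinear hinged plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
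\subjclass[2020]{35B60, 35L75, 93B05, 93D20}
\keywords{semilinear plate equation, unique continuation, analyticity in time, stabilization, exact controllability}

\begin{abstract}
In this article we give a short proof of Loyola's unique continuation theorem for hinged plates with analytic nonlinearity: a solution at rest on a region from which the Schr\"odinger equation is observable must be an equilibrium. First, we show that the time translates of such a solution solve an analytic ordinary differential equation in a Banach space, with no splitting into frequencies. Second, we conclude with Cauchy's inequality and the classical Carleman estimate for the Laplacian. These two steps replace the propagation of analyticity theorem and the Gevrey uniqueness theorem used in the original proof. We then derive Loyola's semiglobal stabilization and controllability theorems from one compactness lemma, without a global attractor.
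\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(\M,g)$ is a compact, connected, smooth Riemannian manifold of dimension $d\le3$, whose boundary is smooth or empty, and $\Delta$ is its Laplace--Beltrami operator. We study real solutions of
\begin{equation}\label{eq:nlp}
\left\{\begin{array}{rl}
\partial_t^2u+\Delta^2u+\beta u+f(x,u)=0 & \text{ in }[0,T]\times\M,\\
u=\Delta u=0 & \text{ on }[0,T]\times\partial\M,
\end{array}\right.
\end{equation}
whose state $U=(u,\partial_tu)$ lies in $X:=H_D^2\times L^2(\M)$, with $H_D^2:=H^2(\M)\cap H_0^1(\M)$. Here $\beta\ge0$, and $\beta>0$ if $\partial\M=\emptyset$. The plate is observed, damped or controlled on a nonempty open set $\omega\subset\M$, subject to a single condition.

\begin{assum}\label{assum}
There are $T_0>0$ and $C>0$ such that the Dirichlet Schr\"odinger group satisfies
\[
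\norm{v_0}_{L^2}^2\le C\int_0^{T_0}\norm{\one_\omega e^{it\Delta}v_0}_{L^2}^2\,dt\qquad\text{for all }v_0\in L^2(\M,\mathbb C).
\]
\end{assum}

Examples, valid for all $T_0>0$, include:
\begin{enumerate}
\item sets satisfying the geometric control condition, by Lebeau \cite{Leb92};
\item all nonempty open subsets of $\mathbb T^d$, by Jaffard \cite{Jaf90} and Anantharaman--Maci\`a \cite{AM14};
\item open subsets of the closed disk that meet its boundary, by Anantharaman--L\'eautaud--Maci\`a \cite{ALM16}.
\end{enumerate}

\subsection{Main results}
The three theorems below are the main results of Loyola \cite{Loy25}, under slightly weaker hypotheses (Remark \ref{rk:hyp}). The first is the central one, and the other two are deduced from it. Our contribution lies in the proofs.

\subsubsection{Unique continuation property}
We suppose that $\partial_s^kf$ is continuous on $\M\times\R$ for all $k\ge0$, and that for each compact $K\subset\R$ there are $C,R>0$ with
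\begin{equation}\label{analytic}
\max_{\M\times K}|\partial_s^kf|\le CR^kk!\qquad(k\ge0).
\end{equation}
We call $f$ \emph{defocusing} when
\begin{equation}\label{defocusing}
sf(x,s)\ge0\quad\text{on }\M\times\R,
\end{equation}
which forces $f(\cdot,0)=0$. An \emph{equilibrium} is a state $(e,0)\in X$ such that $e$ is a time-independent solution of \eqref{eq:nlp}.

\begin{theorem}\label{thm:ucp}
Suppose that Assumption \ref{assum} and \eqref{analytic} hold, and let $T>T_0$. Every solution $U\in C^0([0,T],X)$ of \eqref{eq:nlp} with $\partial_tu=0$ in $[0,T]\times\omega$ is an equilibrium. Under \eqref{defocusing}, it is zero.
\end{theorem}

The only earlier proof that we know of is that of \cite{Loy25}, also described in the survey \cite{LL26}. It combines two substantial theorems. The first, by Laurent and Loyola \cite{LL24}, makes $u$ analytic in time. Following Hale and Raugel \cite{HR03}, it rests on a Galerkin decomposition, in which the high frequencies are rebuilt from the low ones by a nonlinear fixed point argument. The second, by Filippas, Laurent and L\'eautaud \cite{FLL24}, is a uniqueness theorem for linear equations whose coefficients are Gevrey in time. It rests on a space-time Carleman estimate with a nonlocal weight.

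We keep this two-stage plan, which Joly and Laurent \cite{JL13} used for waves, but need neither theorem.
\begin{itemize}
\item By Assumption \ref{assum}, a function $z$ vanishing on $\omega$ is recovered from $(\partial_t^2+\Delta^2)z$ by a bounded linear operator. We apply this to $u(\sigma+\cdot)-u$ and differentiate in $\sigma$. As $\partial_t[f(x,u)]=\partial_sf(x,u)\partial_tu$ is an analytic function of the state $U$, we get a closed analytic differential equation for $\sigma\mapsto U(\sigma+\cdot)$.
\item At this point the solution $z=\partial_tu$ of the linearized equation is itself analytic, and not only the potential. Thus $\partial_t^2z$ can be estimated by Cauchy's inequality and treated as an error term in an elliptic estimate.
\end{itemize}

\subsubsection{Semiglobal stabilization}
Given a real $\gamma\in L^\infty(\M)$ with $\gamma\ge\gamma_0>0$ on $\omega$, consider
\begin{equation}\label{eq:damped}
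\partial_t^2u+\Delta^2u+\beta u+\gamma^2\partial_tu+f(x,u)=0.
\end{equation}
Here and below, hinged boundary conditions are understood. With $V(x,s)=\int_0^sf(x,r)\,dr$, the energy is
\[
E(U)=\frac12\int_\M\big(|\partial_tu|^2+|\Delta u|^2+\beta|u|^2\big)dx+\int_\M V(x,u)\,dx.
\]

\begin{theorem}\label{thm:decay}
Suppose that Assumption \ref{assum}, \eqref{analytic} and \eqref{defocusing} hold. For each $E_0\ge0$ there are $C,\kappa>0$ such that all solutions of \eqref{eq:damped} with $E(U(0))\le E_0$ obey
\[
E(U(t))\le Ce^{-\kappa t}E(U(0))\qquad(t\ge0).
\]
\end{theorem}

As in \cite{Loy25}, decay is reduced to an observability inequality, following Haraux \cite{Har89}. That inequality is proved by the compactness-uniqueness method of Bardos, Lebeau and Rauch \cite{BLR92} and of Dehman, Lebeau and Zuazua \cite{DLZ03}.

\subsubsection{Controllability}
For the equation
\begin{equation}\label{eq:control}
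\partial_t^2u+\Delta^2u+\beta u+f(x,u)=\one_\omega h,
\end{equation}
the sign condition is needed only at large amplitude: for some $s_0>0$,
\begin{equation}\label{asympt}
sf(x,s)\ge0\quad\text{whenever }|s|\ge s_0.
\end{equation}

\begin{theorem}\label{thm:control}
Suppose that Assumption \ref{assum}, \eqref{analytic} and \eqref{asympt} hold, and let $\mathbb B\subset X$ be bounded. There is $T_{\mathbb B}>0$ such that, for all $U_0,U_1\in\mathbb B$, some control $h\in L^\infty([0,T_{\mathbb B}],L^2(\M))$ steers the solution of \eqref{eq:control} from $U(0)=U_0$ to $U(T_{\mathbb B})=U_1$.
\end{theorem}

The idea of combining the damped flow, local control near equilibria, time reversal and connectedness is due to Joly and Laurent \cite{JL14}. There and in \cite{Loy25}, one constructs a compact connected global attractor and moves inside it by a double U-turn argument. We use the connectedness of $X$ itself, which makes both constructions unnecessary.

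\begin{remark}\label{rk:hyp}
In \cite{Loy25}, $f$ and $\gamma$ are smooth, \eqref{analytic} is imposed in every $C^m(\M)$ norm, and $f(\cdot,0)$ vanishes on $\partial\M$. Moreover, the observation and the control take place on a larger set $\widetilde\omega\Supset\omega$. The statements above therefore contain the original ones.
\end{remark}

\subsubsection{Related literature and further comments}
The passage from the plate to the Schr\"odinger equation in Section \ref{s:obs} is Lebeau's \cite{Leb92}. Reconstruction from the observation and differential equations for time translates both occur in \cite{LL24}, for high and low frequencies respectively. What we add is that, after one differentiation, the linear reconstruction alone closes the equation for the whole state. Exploiting analyticity in time to reach an elliptic problem is an old idea, see Masuda \cite{Mas67}, Robbiano \cite{Rob91} and Tataru \cite{Tat95}. Iteration on nested discs is familiar from abstract Cauchy--Kovalevskaya theorems \cite{Nir72}.

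The theorems of \cite{LL24} and \cite{FLL24} are more general than Propositions \ref{prop:analytic} and \ref{prop:linear}, which take their place, and we do not reprove them. Nor do we discuss the attractor, an intermediate result of \cite{Loy25}. Finally, for waves and for the Schr\"odinger equation, observability of the free equation does not imply unique continuation with a smooth time-dependent complex potential \cite{FLL26}. This suggests that some use of the nonlinear structure is unavoidable.

\subsection{Outline of the article}
Section \ref{sec:pre} collects the linear facts. Theorem \ref{thm:ucp} is proved in Section \ref{sec:ucp}, from Lemma \ref{lem:rec} and the elliptic Carleman estimate, whose classical proof is included in Appendix \ref{app}. Theorems \ref{thm:decay} and \ref{thm:control} are proved in Sections \ref{sec:stab} and \ref{sec:control}. Assumption \ref{assum} and \eqref{analytic} are in force from now on.

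\section{Preliminaries}\label{sec:pre}

\subsection{Functional setting and well-posedness}\label{s:wp}
Norms and inner products without subscript are those of $L^2=L^2(\M)$, and a prime on a function of $(x,s)$ means $\partial_s$. The operator $\Delta$ is self-adjoint with domain $H_D^2$. We write $H_D^4$ for the domain of $\Delta^2$, and $H_D^{-2}$ for the dual of $H_D^2$, normed by $\norm{(1-\Delta)^{-1}\cdot}$. Since $d\le3$, the space $H_D^2$ embeds compactly in $C^0(\M)$. We set
\[
\norm{(a,b)}_X^2=\norm{\Delta a}^2+\beta\norm a^2+\norm b^2 .
\]

A solution of a plate equation is a function in $C^0([0,T],H_D^2)\cap C^1([0,T],L^2)$ that satisfies it as an $H_D^{-2}$-valued distribution in time. By expansion in eigenfunctions, this is equivalent to Duhamel's formula. The flow of $P:=\partial_t^2+\Delta^2+\beta$ is unitary on $X$. Hence, if $Py,Pz\in L^1([0,T],L^2)$, the states $Y=(y,\partial_ty)$ and $Z=(z,\partial_tz)$ satisfy
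\begin{equation}\label{bilinear}
\frac{d}{dt}\inn{Y,Z}_X=\inn{Py,\partial_tz}+\inn{\partial_ty,Pz}.
\end{equation}

We use two elementary facts about a function $G(x,s)$ that satisfies \eqref{analytic}.
\begin{enumerate}
\item[(a)] The map $a\mapsto G(\cdot,a)$ is analytic on the Banach algebras $C^0(\M)$ and $C^0([0,T]\times\M)$. Indeed, $G(\cdot,a+\delta)=\sum_k\partial_s^kG(\cdot,a)\delta^k/k!$, with normal convergence for small $\norm\delta_\infty$.
\item[(b)] If $u\in C^0([0,T],H_D^2)\cap C^1([0,T],L^2)$, then $G(\cdot,u)\in C^1([0,T],L^2)$, with derivative $G'(\cdot,u)\partial_tu$. Indeed, its difference quotient is that of $u$ times $\int_0^1G'(\cdot,(1-\theta)u(t)+\theta u(t+\varepsilon))\,d\theta$, and this factor converges uniformly as $\varepsilon\to0$.
\end{enumerate}

The Cauchy problem is needed only in Sections \ref{sec:stab} and \ref{sec:control}. Assume \eqref{asympt}, and consider $Pu+\gamma^2\partial_tu+f(x,u)=p$, for any real $\gamma\in L^\infty(\M)$ and $p\in L^1([0,T],L^2)$. The nonlinearity is Lipschitz from bounded sets of $H_D^2$ to $L^2$, so Picard iteration gives a unique maximal solution. By \eqref{bilinear} and (b),
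\begin{equation}\label{energy}
\frac d{dt}E(U)=-\norm{\gamma\partial_tu}^2+\inn{p,\partial_tu}.
\end{equation}
By \eqref{asympt}, $V$ is bounded below, so $E(U)\ge\frac12\norm U_X^2-C$. Solutions are therefore global for $t\ge0$, and when $p=0$ bounded sets of data have uniformly bounded orbits. Moreover, $U\in C^0([0,T],X)$ is a $C^1$ function of $(U(0),p)$. This follows from (a) and the implicit function theorem applied to Duhamel's formula, whose linearization is a uniquely solvable Volterra equation.

\subsection{Linear observability}\label{s:obs}
Let $z$ be a real solution of
\begin{equation}\label{eq:lin}
\partial_t^2z+\Delta^2z=h .
\end{equation}
Then $v:=\partial_tz+i\Delta z$ solves $\partial_tv=i\Delta v+h$, that is,
\begin{equation}\label{duhamel}
v(t)=e^{it\Delta}v(0)+\mc Dh(t),\qquad\mc Dh(t):=\int_0^te^{i(t-r)\Delta}h(r)\,dr .
\end{equation}

\begin{lemma}\label{lem:rec}
Let $J=[0,T_0]$. There is a bounded linear map $\mc L:C^0(J,L^2)\to C^0(J,X)$ such that $(z,\partial_tz)=\mc Lh$ whenever $z$ solves \eqref{eq:lin} on $J$ with $h\in C^0(J,L^2)$ and $z=0$ in $J\times\omega$.
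\end{lemma}

\begin{proof}
Define $\mc O:L^2(\M,\mathbb C)\to L^2(J\times\M,\mathbb C)$ by $\mc Ov_0=\one_\omega e^{it\Delta}v_0$. Assumption \ref{assum} says that $\mc O^*\mc O$ is invertible. If $z$ vanishes in $J\times\omega$, then so does $v$, and \eqref{duhamel} gives $\mc Ov(0)=-\one_\omega\mc Dh$. Hence
\[
v=Lh:=\mc Dh-e^{it\Delta}(\mc O^*\mc O)^{-1}\mc O^*(\one_\omega\mc Dh).
\]
Thus $\partial_tz=\re Lh$ and $(\Delta-\one_\omega)z=\Delta z=\im Lh$. The self-adjoint operator $\Delta-\one_\omega$ has compact resolvent. An element of its kernel is constant and vanishes on $\omega$, hence is zero. So $\Delta-\one_\omega:H_D^2\to L^2$ is invertible, and we take $\mc Lh=\big((\Delta-\one_\omega)^{-1}\im Lh,\ \re Lh\big)$.
\end{proof}

The next estimate is not needed for Theorem \ref{thm:ucp}.

\begin{lemma}\label{lem:obs}
For $T>T_0$ there is $C>0$ such that the state $Z$ of any solution of \eqref{eq:lin} satisfies
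\[
\norm Z_{C^0([0,T],X)}\le C\Big(\norm{\partial_tz}_{L^2((0,T)\times\omega)}+\norm h_{L^1([0,T],L^2)}+\norm{Z(0)}_{L^2\times H_D^{-2}}\Big).
\]
\end{lemma}

\begin{proof}
Let $(\phi_j)$ be a real orthonormal basis with $-\Delta\phi_j=\lambda_j\phi_j$, and write $y:=e^{it\Delta}v(0)=\sum_jc_je^{-i\lambda_jt}\phi_j$. Choose $\rho\in C_c^\infty((0,T),[0,1])$ equal to $1$ on an interval of length $T_0$. Assumption \ref{assum}, translated in time, and the identity $|y|^2=2(\re y)^2-\re(y^2)$ give
\[
\norm{v(0)}^2\le C\int_0^T\!\!\int_\omega\rho|y|^2\le2C\norm{\re y}_{L^2((0,T)\times\omega)}^2+C\sum_{j,k}|\widehat\rho(\lambda_j+\lambda_k)|\,|c_j|\,|c_k| .
\]
As the eigenvalues are nonnegative, $|\widehat\rho(\lambda_j+\lambda_k)|\le C(1+\lambda_j)^{-2}(1+\lambda_k)^{-2}$. Also $\sum_j(1+\lambda_j)^{-2}<\infty$, by Weyl's law and $d\le3$. By Cauchy--Schwarz, the double sum is then at most
\[
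C\sum_j(1+\lambda_j)^{-2}|c_j|^2=C\norm{v(0)}_{H_D^{-2}}^2\le C\norm{Z(0)}_{L^2\times H_D^{-2}}^2 .
\]
Since $\re y=\partial_tz-\re\mc Dh$, this bounds $\norm{v(0)}$ by the right-hand side of the claimed estimate. By \eqref{duhamel}, the same is true of $\sup_t\norm{v(t)}$. Finally, $\norm{Z(t)}_X^2=\norm{v(t)}^2+\beta\norm{z(t)}^2$ and $\norm{z(t)}\le\norm{z(0)}+T\sup_t\norm{v(t)}$.
\end{proof}

\section{Unique continuation and equilibria}\label{sec:ucp}

\subsection{Analyticity in time}
We use Cauchy's theorem for differential equations \cite[Chapter X]{Die69}: if $\mc Y$ is a real Banach space and $\mc F:\mc Y\to\mc Y$ is analytic, then every $C^1$ solution of $y'=\mc F(y)$ on an open interval is analytic. (Picard iteration on a small complex disc gives a holomorphic solution in the complexification of $\mc Y$, which extends $y$ by uniqueness.)

\begin{proposition}\label{prop:analytic}
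Let $T>T_0$, and let $U\in C^0([0,T],X)$ solve \eqref{eq:nlp} with $\partial_tu=0$ in $[0,T]\times\omega$. Then $U:(0,T)\to X$ is analytic.
\end{proposition}

\begin{proof}
Set $G(x,s)=\beta s+f(x,s)$ and $\mc Y=C^0(J,X)$, where $J=[0,T_0]$. For $0\le\sigma\le T-T_0$, let $\bU(\sigma)=U(\sigma+\cdot)|_J\in\mc Y$. The function $u(\sigma+\cdot)-u$ vanishes in $J\times\omega$, so Lemma \ref{lem:rec} yields
\[
\bU(\sigma)-\bU(0)=-\mc L\big[G(\cdot,u(\sigma+\cdot))-G(\cdot,u)\big].
\]
By (b), $G(\cdot,u)\in C^1([0,T],L^2)$. The bracket is therefore a $C^1$ function of $\sigma$ with values in $C^0(J,L^2)$. Hence $\bU$ is $C^1$ with values in $\mc Y$, and
\[
\frac{d\bU}{d\sigma}=\mc F(\bU),\qquad\text{where }\ \mc F(a,b):=-\mc L\big[G'(\cdot,a)\,b\big]\ \text{ for }(a,b)\in\mc Y .
\]
By (a), the map $(a,b)\mapsto G'(\cdot,a)$ is analytic from $\mc Y$ to $C^0(J\times\M)$. The product $C^0(J\times\M)\times C^0(J,L^2)\to C^0(J,L^2)$ is bounded and bilinear. Thus $\mc F:\mc Y\to\mc Y$ is analytic, and so is $\bU$ on $(0,T-T_0)$. Evaluation at $t\in J$ shows that $U$ is analytic on $(t,t+T-T_0)$. These intervals cover $(0,T)$.
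\end{proof}

\subsection{Uniqueness for holomorphic solutions}
The following is the classical global Carleman estimate for the Laplacian, restricted to functions that vanish on $\omega$; see Fursikov--Imanuvilov \cite{FI96}, Imanuvilov--Puel \cite{IP02}, or Appendix \ref{app}. It holds for any nonempty open set $\omega$.

\begin{lemma}\label{lem:carleman}
There are $\varphi\in C^\infty(\M,\R)$ and $C,\tau_0>0$ such that
\[
\tau^{3/2}\norm{e^{\tau\varphi}w}\le C\norm{e^{\tau\varphi}\Delta w}
\]
for all $\tau\ge\tau_0$ and all real or complex $w\in H_D^2$ with $w=0$ in $\omega$.
\end{lemma}

\begin{proposition}\label{prop:linear}
Let $z$ and $q$ be holomorphic near the disc $\{t\in\mathbb C:|t-t_0|\le r\}$, $r>0$, with values in the complex spaces $H_D^4$ and $C^0(\M)$ respectively. If $\partial_t^2z+\Delta^2z+qz=0$ and $\one_\omega z=0$ on the disc, then $z(t_0)=0$.
\end{proposition}

\begin{proof}
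Write $\norm w_\tau=\norm{e^{\tau\varphi}w}$. Lemma \ref{lem:carleman} applies to both $z(t)$ and $\Delta z(t)$. So, for $t$ in the disc and $\tau\ge\tau_0$,
\[
\tau^3\norm{z(t)}_\tau\le C^2\norm{\Delta^2z(t)}_\tau\le C_1\big(\norm{\partial_t^2z(t)}_\tau+\norm{z(t)}_\tau\big).
\]
Given an integer $N\ge1$, let $m_j$ be the maximum of $\norm{z(t)}_\tau$ over $|t-t_0|\le jr/N$, for $0\le j\le N$. If $j<N$, Cauchy's inequality gives $\norm{\partial_t^2z(t)}_\tau\le2(N/r)^2m_{j+1}$ on this smaller disc. Therefore
\[
\tau^3m_j\le C_2N^2m_{j+1}\qquad(0\le j<N),
\]
with $C_2$ independent of $j$, $N$ and $\tau$. For large $N$ we may take $\tau=(2C_2N^2)^{1/3}$. Then $m_0\le2^{-N}m_N$, whence
\[
\norm{z(t_0)}\le2^{-N}e^{2\tau\norm\varphi_\infty}\max_{|t-t_0|\le r}\norm{z(t)} .
\]
Since $\tau=O(N^{2/3})$, the right-hand side tends to $0$ as $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ucp}]
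By Proposition \ref{prop:analytic}, $u$ is analytic on $(0,T)$ with values in $H_D^2$. By (a), $G(\cdot,u)$ and $q:=G'(\cdot,u)$ are analytic with values in $C^0(\M)$. Writing the equation as
\[
u=(1+\Delta^2)^{-1}\big(u-\partial_t^2u-G(\cdot,u)\big),
\]
we see that $u$ is analytic with values in $H_D^4$. Its derivative $z=\partial_tu$ satisfies $\partial_t^2z+\Delta^2z+qz=0$ and $\one_\omega z=0$. Near any $t_0\in(0,T)$, the functions $z$ and $q$ extend holomorphically, and both identities persist by analytic continuation. Proposition \ref{prop:linear} gives $z(t_0)=0$. So $U$ is an equilibrium $(e,0)$, with $e\in H_D^4$. Pairing its equation with $e$ gives $\norm{(e,0)}_X^2=-\int_\M ef(x,e)\,dx$, so $e=0$ under \eqref{defocusing}.
\end{proof}

\section{Stabilization and long-time dynamics}\label{sec:stab}

For the rest of the article we fix $T>T_0$.

\subsection{A compactness lemma}
Every later use of Theorem \ref{thm:ucp} goes through the following statement.

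\begin{lemma}\label{lem:cu}
Let continuous functions $f_n$ converge locally uniformly on $\M\times\R$ to a function $f_\infty$ that satisfies \eqref{analytic}. Let $(U_n)$ be a bounded sequence in $C^0([0,T],X)$ of solutions of $Pu_n+f_n(x,u_n)=p_n$, where
\[
p_n\to0\ \text{ in }L^1([0,T],L^2),\qquad\partial_tu_n\to0\ \text{ in }L^2((0,T)\times\omega).
\]
Then a subsequence converges in $C^0([0,T],X)$ to an equilibrium of the equation with nonlinearity $f_\infty$. This equilibrium is zero if $f_\infty$ is defocusing.
\end{lemma}

\begin{proof}
The $u_n$ are bounded in $H_D^2$ and uniformly Lipschitz in time with values in $L^2$. By interpolation and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $[0,T]\times\M$. Along it, $p_n-\beta u_n-f_n(\cdot,u_n)$ converges in $L^1([0,T],L^2)$. By compact embedding, we may also assume that $U_n(0)$ converges in $L^2\times H_D^{-2}$. Lemma \ref{lem:obs}, applied to $u_n-u_m$, shows that the subsequence is Cauchy in $C^0([0,T],X)$. Its limit solves $Pu+f_\infty(x,u)=0$ with $\partial_tu=0$ in $[0,T]\times\omega$, and Theorem \ref{thm:ucp} applies.
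\end{proof}

\subsection{Observability inequality}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
We have $V\ge0$, and $V(x,s)\le Cs^2$ for bounded $s$. So $E(U)$ is comparable to $\norm U_X^2$ on the set $\{E\le E_0\}$, which the damped flow preserves. We claim that, for some $c\in(0,1)$, the solutions of \eqref{eq:damped} in this set satisfy
\begin{equation}\label{nlobs}
c\,E(U(0))\le\int_0^T\norm{\gamma\partial_tu}^2dt .
\end{equation}
By \eqref{energy}, this gives $E(U(kT))\le(1-c)^kE(U(0))$ for all $k\in\mathbb N$. The theorem follows, because the energy is nonincreasing.

If the claim fails, there are solutions $U_n$ that violate \eqref{nlobs} with $c=1/n$. The numbers $\alpha_n=\norm{U_n(0)}_X$ are positive and bounded, and we may assume that $\alpha_n\to\alpha\ge0$. The states $W_n=U_n/\alpha_n$ are bounded in $C^0([0,T],X)$, and $\gamma\partial_tw_n\to0$ in $L^2((0,T)\times\M)$. They solve
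\[
Pw_n+f_n(x,w_n)=-\gamma^2\partial_tw_n,\qquad f_n(x,s)=\frac{f(x,\alpha_ns)}{\alpha_n}=s\int_0^1f'(x,\theta\alpha_ns)\,d\theta .
\]
The $f_n$ converge locally uniformly, to $f(x,\alpha s)/\alpha$ if $\alpha>0$ and to $f'(x,0)s$ if $\alpha=0$. In both cases the limit satisfies \eqref{analytic} and \eqref{defocusing}. By Lemma \ref{lem:cu}, a subsequence of $W_n(0)$ tends to $0$ in $X$. This contradicts $\norm{W_n(0)}_X=1$.
\end{proof}

\subsection{Approaching the equilibria}
From here on we assume only the sign condition \eqref{asympt}. Let $S_t:X\to X$ be the flow of \eqref{eq:damped} with $\gamma=\one_\omega$.

\begin{lemma}\label{lem:approach}
For every bounded sequence $(U_n)_{n\ge1}$ in $X$, there are times $t_n\in[0,nT]$ such that a subsequence of $(S_{t_n}U_n)$ converges in $X$ to an equilibrium.
\end{lemma}

\begin{proof}
By Section \ref{s:wp}, the orbits $(u_n,\partial_tu_n)(t)=S_tU_n$ are uniformly bounded, and $\int_0^\infty\norm{\one_\omega\partial_tu_n}^2dt\le K$ with $K$ independent of $n$. One of the intervals $[kT,(k+1)T]$, $0\le k<n$, contributes at most $K/n$ to this integral. Let $t_n$ be its left endpoint, and apply Lemma \ref{lem:cu} to $u_n(t_n+\cdot)$, with $f_n=f$ and $p_n=-\one_\omega\partial_tu_n(t_n+\cdot)$.
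\end{proof}

\section{Semiglobal controllability}\label{sec:control}

We write $U\leadsto U'$ if some control that is bounded in time with values in $L^2$ steers \eqref{eq:control} from $U$ to $U'$ in finite time. This relation is transitive, and we use two further properties.
\begin{itemize}
\item \emph{Damping.} The feedback $h=-\partial_tu$ shows that $U\leadsto S_tU$ in time $t$.
\item \emph{Time reversal.} Let $\iota(a,b)=(a,-b)$. If $U\leadsto U'$, then $\iota U'\leadsto\iota U$ in the same time.
\end{itemize}

\subsection{Local controllability}
We use Lions' Hilbert uniqueness method \cite{Lio88}, followed by a perturbation argument as in Zuazua \cite{Zua90}. The dual problem is written for a time primitive of the usual adjoint state, so that it stays in $X$.

\begin{proposition}\label{prop:local}
Each equilibrium $(e,0)$ is the center of an open ball $\mc N_e\subset X$ such that $(e,0)\leadsto U$ and $U\leadsto(e,0)$ in time $T$, for all $U\in\mc N_e$.
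\end{proposition}

\begin{proof}
Let $q=f'(\cdot,e)\in C^0(\M)$. To $\Xi=(a,b)\in X$ we associate the solution of
\[
Pz+q(z-a)=0,\qquad Z(T)=\Xi .
\]
The map $\Xi\mapsto Z$ is linear and bounded from $X$ to $C^0([0,T],X)$.

\smallskip\noindent\emph{Step 1. Observability.}
We claim that $\norm\Xi_X\le C\norm{\partial_tz}_{L^2((0,T)\times\omega)}$. Otherwise there are unit vectors $\Xi_n=(a_n,b_n)$ with $\partial_tz_n\to0$ in $L^2((0,T)\times\omega)$, and we may assume that $a_n\to a_\infty$ in $C^0(\M)$. Apply Lemma \ref{lem:cu} with $f_n(x,s)=q(x)(s-a_n(x))$. Along a subsequence, $Z_n$ converges in $C^0([0,T],X)$ to a constant state $(w,0)$ with
\[
(\Delta^2+\beta)w+q(w-a_\infty)=0 .
\]
Evaluation at $t=T$ gives $w=a_\infty$ and $\norm{(w,0)}_X=1$. But then $(\Delta^2+\beta)w=0$, so $w=0$, a contradiction.

\smallskip\noindent\emph{Step 2. Linear control.}
Let $y$ solve $Py+qy=\one_\omega\partial_tz$ with $Y(0)=0$, and define a bounded operator on $X$ by $\Lambda\Xi=Y(T)$. By \eqref{bilinear},
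\[
\frac d{dt}\Big(\inn{Y,Z}_X+\inn{qy,z-a}\Big)=\norm{\one_\omega\partial_tz}^2 .
\]
Since $Y(0)=0$ and $z(T)=a$, integration gives $\inn{\Lambda\Xi,\Xi}_X=\norm{\partial_tz}_{L^2((0,T)\times\omega)}^2$. By Step 1 and the Lax--Milgram theorem, $\Lambda$ is invertible.

\smallskip\noindent\emph{Step 3. Nonlinear control.}
Let $\Phi(\Xi)$ be the state at time $T$ of the solution of \eqref{eq:control} with initial state $(e,0)$ and control $h=\partial_tz\in C^0([0,T],L^2)$. By Section \ref{s:wp}, $\Phi:X\to X$ is $C^1$, with $\Phi(0)=(e,0)$ and $D\Phi(0)=\Lambda$. By the inverse function theorem, its range contains an open ball $\mc N_e$ centered at $(e,0)$. As $\iota\mc N_e=\mc N_e$, time reversal gives the opposite direction.
\end{proof}

\subsection{Traveling between equilibria}

\begin{proof}[Proof of Theorem \ref{thm:control}]
We abbreviate an equilibrium $(e,0)$ to $e$.

\smallskip\noindent\emph{Step 1. Any two equilibria can be joined.}
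By time reversal, $\leadsto$ is an equivalence relation on the set of equilibria. Say that $U\in X$ \emph{visits} $e$ if $S_tU\in\mc N_e$ for some $t\ge0$. By Lemma \ref{lem:approach}, applied to a constant sequence, every $U$ visits some equilibrium. If $U$ visits $e$ at time $t$ and $e'$ at time $t'\ge t$, then
\[
e\leadsto S_tU\leadsto S_{t'}U\leadsto e' .
\]
So the equilibria visited by $U$ lie in a single class $c(U)$. The sets $S_t^{-1}\mc N_e$ are open and cover $X$, and $c$ is constant on each of them. As $X$ is connected, $c$ is constant. Every equilibrium visits itself, so there is only one class.

\smallskip\noindent\emph{Step 2. A uniform bound on the time.}
Fix an equilibrium $e_*$, and let $\Theta(U)\in[0,\infty]$ be the infimum of the times in which $U\leadsto e_*$. On $S_t^{-1}\mc N_e$ we have $\Theta\le t+T+\Theta(e)$, which is finite by Step 1. So $\Theta$ is bounded near each point of $X$.

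In fact, $\Theta$ is bounded on bounded sets. Otherwise some bounded sequence satisfies $\Theta(U_n)\ge n^2$. Along the convergent subsequence given by Lemma \ref{lem:approach}, we would get
\[
n^2\le\Theta(U_n)\le t_n+\Theta(S_{t_n}U_n)\le nT+O(1),
\]
which is impossible.

Choose $K>\sup_{\mathbb B\cup\iota\mathbb B}\Theta$. For $U_0,U_1\in\mathbb B$, we have $U_0\leadsto e_*$ and $\iota U_1\leadsto e_*$ in times less than $K$. By time reversal, $e_*\leadsto U_1$ in time less than $K$. Resting at $e_*$ with zero control in between, we obtain $U_0\leadsto U_1$ in time exactly $T_{\mathbb B}=2K$.
\end{proof}

\appendix

\section{The elliptic Carleman estimate}\label{app}

The weight and the computation below are the standard ones from \cite{FI96}.

\begin{proof}[Proof of Lemma \ref{lem:carleman}]
\emph{Step 1. The weight.}
Take a Morse function on $\M$ which, if $\partial\M\ne\emptyset$, equals the distance to $\partial\M$ near $\partial\M$. It has finitely many critical points, all interior. Since $\M$ is connected, some diffeomorphism equal to the identity near $\partial\M$ carries them into $\omega$. We obtain $\psi\in C^\infty(\M)$ with $\nabla\psi\ne0$ on the compact set $\M\setminus\omega$, and $\partial_\nu\psi<0$ on $\partial\M$, where $\nu$ is the outer normal.

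Set $\varphi=e^{\lambda\psi}$ and $\mu=\lambda^2\varphi|\nabla\psi|^2$. The Hessian of $\varphi$ is $\nabla^2\varphi=\lambda^2\varphi\,d\psi\otimes d\psi+\lambda\varphi\nabla^2\psi$. With $\eta=\lambda\varphi(\lambda|\nabla\psi|^2-2|\nabla^2\psi|)$, we therefore have
\begin{equation}\label{convex}
2\nabla^2\varphi(\xi,\xi)+\mu|\xi|^2\ge\eta|\xi|^2,\qquad
2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\mu|\nabla\varphi|^2\ge\eta|\nabla\varphi|^2 .
\end{equation}
Fix $\lambda$ so large that $\eta$ and $\eta|\nabla\varphi|^2$ are at least some $c>0$ on $\M\setminus\omega$.

\smallskip\noindent\emph{Step 2. The estimate.}
We may assume that $w$ is real. For $v=e^{\tau\varphi}w$, we have $e^{\tau\varphi}\Delta w=Q_1v+\tau Q_2v+\tau\mu v$, where
\[
Q_1v=\Delta v+\tau^2|\nabla\varphi|^2v,\qquad Q_2v=-2\nabla\varphi\cdot\nabla v-(\Delta\varphi+\mu)v .
\]
For smooth $v$ vanishing on $\partial\M$, and then for all $v\in H_D^2$ by density, integration by parts gives
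\begin{align*}
\inn{Q_1v,Q_2v}={}&\int_\M\big(2\nabla^2\varphi(\nabla v,\nabla v)+\mu|\nabla v|^2\big)
+\tau^2\int_\M\big(2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)-\mu|\nabla\varphi|^2\big)v^2\\
&+\int_\M v\,\nabla(\Delta\varphi+\mu)\cdot\nabla v-\int_{\partial\M}\partial_\nu\varphi\,|\partial_\nu v|^2 .
\end{align*}
The boundary contribution is nonnegative, and $v=0$ in $\omega$. By \eqref{convex}, for large $\tau$,
\[
\inn{Q_1v,Q_2v}\ge c\norm{\nabla v}^2+c\tau^2\norm v^2-C\norm v\norm{\nabla v}\ge\frac c2\tau^2\norm v^2 .
\]
Hence $\norm{Q_1v+\tau Q_2v}^2\ge2\tau\inn{Q_1v,Q_2v}\ge c\tau^3\norm v^2$, and
\[
\norm{e^{\tau\varphi}\Delta w}\ge\big(\sqrt c\,\tau^{3/2}-\tau\norm\mu_\infty\big)\norm v .
\]
This proves the lemma for $\tau_0$ large enough.
\end{proof}

\end{document}
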